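\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\bar\rho}

\title{Global large strong solutions to the isentropic Navier--Stokes equations with density-dependent viscosities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Zhang stated that the three-dimensional isentropic Navier--Stokes equations with pressure $a\rho^\gamma$ and viscosities proportional to $\rho^\alpha$ have a global strong solution once the far-field density is large. We give a short proof for all $\alpha\ge(\gamma+1)/2$, a larger range than theirs. A change of units reduces the problem to one small-data estimate. The printed statement needs corrections, as we show by counterexamples. For $1<\gamma\le2$ we obtain existence, uniqueness and the density bounds under the original hypotheses, and we determine exactly which data have the stated regularity. For $\gamma>2$ we assume finite initial energy, as the original proof does implicitly.
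\end{abstract}

\section{Introduction}

The density $\rho$ and the velocity $u$ of a viscous isentropic gas in $\R^3$ obey
\begin{equation}\label{cns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T.
\end{cases}
\end{equation}
With $\mathcal Du=\frac12(\nabla u+(\nabla u)^\top)$, the pressure and the viscous stress are taken to be
\begin{equation}
P=a\rho^\gamma,\qquad \mathbb T=\rho^\alpha\big(2\mu\mathcal Du+\lambda\dv u\,\mathbb I_3\big),
\end{equation}
where $a>0$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$. For a constant $\br\ge1$, we prescribe
\begin{equation}\label{ic}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(\br,0)\ \text{ as }|x|\to\infty.
\end{equation}

For constant viscosities, global solutions near equilibrium go back to Matsumura--Nishida \cite{MN}. Hoff \cite{Hoff} treated discontinuous data, and Mucha \cite{Mucha} worked with $L^p$ maximal regularity. For the theory in critical Besov spaces, see Danchin \cite{D00}, Haspot \cite{Haspot} and Guo--Song--Yang \cite{GSY}. Recently Danchin \cite{D26} studied the limit of large, possibly variable, viscosities for densities close to a constant in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$. The densities considered below need not lie in that space.

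When $\alpha>1$, a large density produces a large kinematic viscosity. Yu \cite{Yu} used this to construct global solutions with large velocity for certain exponents $\gamma\le\alpha\le2$. Related results for magnetohydrodynamics and for heat-conducting gases are in \cite{LLS,LLSY}. The work closest to ours is that of Huang--Li--Zhang \cite{HLZ}; all our comments refer to its arXiv text. Write $D^{1,q}=\{g\in L^1_{loc}:\nabla g\in L^q\}$. Their Theorem 1.1 assumes
\begin{equation}\label{data}
\tfrac34\br\le\rho_0\le\tfrac54\br,\qquad \rho_0\in D^{1,q},\quad 3<q<6,\qquad u_0\in H^2,
\end{equation}
and
\begin{equation}\label{hlz}
\rho_0-\br\in L^\gamma,\qquad \alpha>\max\Big\{\frac{\gamma+1}2,\ \frac{5q(\gamma-1)}{2(4q-3)}\Big\}.
\end{equation}
It asserts that, for $\br$ above a threshold depending on $\|\rho_0-\br\|_{L^\gamma}$, $\|\nabla\rho_0\|_{L^q}$ and $\|u_0\|_{H^2}$, there is a unique global strong solution with
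\begin{gather}
\tfrac23\br\le\rho\le\tfrac43\br,\label{c1}\\
\rho\in C([0,\infty);D^{1,q}),\quad \rho_t\in C([0,\infty);L^q),\quad \nabla u\in L^2(0,\infty;W^{1,q}),\label{c2}\\
\nabla u\in C([0,\infty);H^1),\quad u_t\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1),\label{c3}\\
\rho-\br\in C([0,\infty);L^\gamma).\label{c4}
\end{gather}
(The last line is printed there with $\rho$ in place of $\rho-\br$.) Our aim is a simpler proof. Taken literally, however, the assertion is false, as Proposition \ref{counter} shows. We therefore prove a corrected statement.

We first fix notation. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $L^p_TV$ for $L^p(0,T;V)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Set
\[
E=L^2\cap L^q,\qquad Z=L^2\cap D^{1,q},\qquad Y=H^1\cap B^1_{q,2},
\]
with $\|g\|_Z=\|g\|_2+\|\nabla g\|_q$. The Besov space $B^1_{q,2}$ appears only as the trace space for the heat equation. Let
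\[
\|u\|_{X_T}=\|u\|_{L^\infty_TY}+\|\nabla u\|_{L^2_TZ}+\|u_t\|_{L^2_TE}.
\]
A solution is \emph{strong} on $[0,T]$ if $(\log(\rho/\br),u)\in C([0,T];Z\times Y)$ and $\|u\|_{X_T}<\infty$. If $\rho_0-\br\in L^2$, every solution satisfying \eqref{c1}--\eqref{c3} is strong in this sense, since then $u\in C([0,T];H^2)$ and $\rho_t\in L^\infty_TL^2$. The letter $C$ denotes constants that depend only on $a,\mu,\lambda,\alpha,\gamma,q$, and never on $\br$ or $T$.

\begin{theorem}\label{main}
Let $\gamma>1$ and $\alpha\ge(\gamma+1)/2$. There is $\varepsilon_0=\varepsilon_0(a,\mu,\lambda,\alpha,\gamma,q)>0$ with the following property. Suppose that \eqref{data} holds, that $\rho_0-\br\in L^2$, and that
\begin{equation}\label{large}
\br\ge\Lambda_0:=\max\Big\{1,\ \frac{\|\rho_0-\br\|_Z}{\varepsilon_0},\ \Big(\frac{\|u_0\|_{H^2}}{\varepsilon_0}\Big)^{\frac2{\gamma-1}}\Big\}.
\end{equation}
\begin{enumerate}
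\item[(i)] The problem \eqref{cns}--\eqref{ic} has a unique global strong solution. It satisfies \eqref{c1} and \eqref{c2}, and also \eqref{c4} if $\gamma\ge2$.
\item[(ii)] Property \eqref{c3} holds if and only if $\nabla\rho_0\in L^2$.
\item[(iii)] Let $\gamma<2$, $\rho_0-\br\in L^\gamma$ and $\nabla\rho_0\in L^2$. Then \eqref{c4} holds if and only if $(1-\Delta)^{-1}\dv u_0\in L^\gamma$. This is the case, for instance, if $u_0\in L^\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $1<\gamma\le2$ we have $\|g\|_Z\le C(\|g\|_\gamma+\|\nabla g\|_q)$. So the theorem applies under the hypotheses of \cite{HLZ}, with a threshold depending on the same three norms. It yields the entire conclusion \eqref{c1}--\eqref{c4} for every datum for which that conclusion is true. For all $\gamma$, the threshold is independent of $\|\nabla\rho_0\|_2$, and the second lower bound on $\alpha$ in \eqref{hlz} is not needed.
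\end{remark}

\begin{remark}
For $\gamma>2$, our hypothesis $\rho_0-\br\in L^2$ is stronger than the printed one, and $\Lambda_0$ depends on this norm. The hypothesis says that the initial energy is finite: under \eqref{data}, the potential energy density $G(\rho_0)$ is comparable to $\br^{\gamma-2}|\rho_0-\br|^2$. Lemma 3.1 of \cite{HLZ} treats it as comparable to $|\rho_0-\br|^\gamma$, and so works with a bound $\int G(\rho_0)\,dx\le M\br$. That bound gives $\|\rho_0-\br\|_2\le CM^{1/2}\br^{(3-\gamma)/2}=o(\br)$, so our theorem covers all such data once $\br$ is large in terms of $M$, $\|\nabla\rho_0\|_q$ and $\|u_0\|_{H^2}$.

We prove no existence result for infinite energy. Example (c) below shows that for $\gamma>3$ the condition $\rho_0-\br\in L^\gamma$ is insufficient even if $\nabla\rho_0\in L^2$. We leave the corresponding question for $2<\gamma\le3$ open.
\end{remark}

\begin{proposition}\label{counter}
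Let $\alpha,\gamma,q$ be as in \eqref{data}--\eqref{hlz}. For each of the following data and all large $\br$, the hypotheses \eqref{data}--\eqref{hlz} hold with norms independent of $\br$, but no solution satisfies \eqref{c1}--\eqref{c4}.
\begin{enumerate}
\item[(a)] Any $\gamma>1$: $\rho_0=\br+\langle x\rangle^{-4}\sin(\langle x\rangle^4)$ and $u_0=0$.
\item[(b)] $\gamma<2$: $\rho_0=\br$ and $u_0=(1-\Delta)\big(\langle x\rangle^{-3/\gamma}\sin x_1,0,0\big)$.
\item[(c)] $\gamma>3$: $\rho_0=\br+\langle x\rangle^{-1}$ and $u_0=0$.
\end{enumerate}
\end{proposition}

Let us describe the method. The proof in \cite{HLZ} propagates four bounds, each with its own power of $\br$, and one of them comes from the time-differentiated momentum equation. Here we measure velocity in units of the sound speed and time in viscous units. The data become small, and $\br$ survives only in one bounded coefficient $\kappa$. It then suffices to prove one inequality $N\le C(\varepsilon+N^2)$ uniformly in $\kappa$.

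This inequality follows from the energy identity and one auxiliary field, $\psi=\kappa\nabla(1-\Delta)^{-1}\log(\rho/\br)$. Testing the momentum equation with $\psi$ controls $\psi$. Adding $\psi$ to the velocity then gives a heat equation for the sum and a damped transport equation for the density gradient. The higher regularity \eqref{c3} plays no part in this argument. It follows afterwards by applying the uniqueness estimate to translates of the solution.

The individual devices are known. The cross term between velocity and density gradient comes from \cite{MN}, and the effective flux and velocity from \cite{Hoff,Haspot}. The version with $(1-\Delta)^{-1}$, combined with maximal regularity, is due to Danchin--Fanelli--Paicu \cite{DFP}, who used it locally in time. Similar rescalings appear in \cite{D26}, and the damping of $\|\nabla\rho\|_q$ is also used in \cite{HLZ}. Our contribution is to combine them in a short estimate that is uniform in $\kappa$ and $T$. We quote only classical linear theory and embeddings.

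Section \ref{s2} contains the rescaling and the local theory, and Section \ref{s3} the global estimate. Theorem \ref{main} is proved in Section \ref{s4}, and Proposition \ref{counter} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We begin with the change of units. Put $c=\sqrt{P'(\br)}$, $\nu=(2\mu+\lambda)\br^{\alpha-1}$, and
\begin{equation}\label{scale}
\rho(x,t)=\br\,e^{\sigma(x,\nu t)},\qquad u(x,t)=c\,w(x,\nu t),\qquad
\kappa=\frac c\nu=\frac{\sqrt{a\gamma}}{2\mu+\lambda}\,\br^{\frac{\gamma+1}2-\alpha}.
\end{equation}
Since $\alpha\ge(\gamma+1)/2$ and $\br\ge1$, we have $0<\kappa\le C$. Define
\[
Sw=\frac{2\mu\mathcal Dw+\lambda\dv w\,\mathbb I_3}{2\mu+\lambda},\qquad Lw=\dv Sw,\qquad \mu_0=\frac{\mu}{2\mu+\lambda}.
\]
Then $L=\Delta$ on gradients and $L=\mu_0\Delta$ on divergence-free fields. Moreover $Sw:\nabla w\ge0$ pointwise, and $\int Sw:\nabla w\,dx\ge\mu_0\|\nabla w\|_2^2$. The momentum equation becomes
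\begin{equation}\label{mom}
e^\sigma(w_t+\kappa w\cdot\nabla w)+\kappa e^{\gamma\sigma}\nabla\sigma=\dv(e^{\alpha\sigma}Sw).
\end{equation}
Dividing by $e^\sigma$, we see that \eqref{cns} is equivalent to
\begin{equation}\label{sys}
\begin{cases}
\sigma_t+\kappa w\cdot\nabla\sigma+\kappa\dv w=0,\\
w_t-Lw+\kappa\nabla\sigma=f:=Q(A,w)-\kappa w\cdot\nabla w-\kappa\nabla B,
\end{cases}
\end{equation}
where
\[
A=e^{(\alpha-1)\sigma}-1,\qquad B=\frac{e^{(\gamma-1)\sigma}-1}{\gamma-1}-\sigma,\qquad
Q(A,w)=A\,Lw+\frac{\alpha}{\alpha-1}(Sw)\nabla A.
\]
A strong solution of \eqref{sys} is a solution $(\sigma,w)\in C([0,T];Z\times Y)$ with $\|w\|_{X_T}<\infty$.

For $3<q<6$ we have the standard embeddings (see \cite{BCD})
\[
H^1\subset E,\qquad H^2\subset Y,\qquad H^1\cap W^{2,q}\subset Y\subset Z\subset L^2\cap L^\infty,
\]
and functions in $Z$ tend to zero at infinity. Since $2q/(q-2)\in(2,6)$, H\"older's inequality gives
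\begin{equation}\label{p1}
\|gh\|_E\le C\|g\|_Z\|h\|_q,\qquad \|gh\|_2\le C\|g\|_{H^1}\|h\|_q.
\end{equation}
The second inequality, duality and the identity $g\nabla h=\nabla(gh)-h\nabla g$ give
\begin{equation}\label{p2}
\|h\nabla g\|_{H^{-1}}+\|g\nabla h\|_{H^{-1}}\le C\|g\|_Z\|h\|_2.
\end{equation}

We use two classical linear facts.

\begin{lemma}[Maximal regularity]\label{heat}
Let $v_0\in Y$ and $h\in L^2_TE$. The solution $v\in C([0,T];L^2)$ of $v_t-Lv=h$, $v(0)=v_0$, belongs to $C([0,T];Y)$, and
\[
\|v\|_{L^\infty_TY}+\|(v_t,\nabla^2v)\|_{L^2_TE}\le C\big(\|v_0\|_Y+\|h\|_{L^2_TE}+\|v\|_{L^\infty_TL^2}\big).
\]
\end{lemma}

Indeed, the Helmholtz decomposition splits the system into two heat equations. For these, and $1<p<\infty$, one has $v\in C([0,T];\dot B^1_{p,2})$ and
\[
\|v\|_{L^\infty_T\dot B^1_{p,2}}+\|(v_t,\nabla^2v)\|_{L^2_TL^p}\le C_p\big(\|v_0\|_{\dot B^1_{p,2}}+\|h\|_{L^2_TL^p}\big),
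\]
with $C_p$ independent of $T$; see \cite[Section 2.2]{DFP} or \cite{DMT}. The lemma combines the cases $p=2$ and $p=q$.

\begin{lemma}[Transport]\label{transport}
Let $b\in L^1_TW^{1,\infty}$, $k\ge0$, $2\le p<\infty$, $g_0\in L^p$ and $h\in L^1_TL^p$. The problem $g_t+b\cdot\nabla g+kg=h$, $g(0)=g_0$, has a unique solution in $L^\infty_TL^p$. It is continuous in $L^p$, and
\[
\frac d{dt}\|g\|_p+k\|g\|_p\le\|\dv b\|_\infty\|g\|_p+\|h\|_p.
\]
If $g_0\in W^{1,p}$ and $h\in L^1_TW^{1,p}$, then $g\in C([0,T];W^{1,p})$.
\end{lemma}

This is the method of characteristics; see \cite[Chapter 3]{BCD}.

Next we introduce the effective velocity. Let $J=(1-\Delta)^{-1}$ and
\[
\psi=\kappa\nabla J\sigma,\qquad v=w+\psi.
\]
Elliptic regularity gives
\begin{equation}\label{psi}
\|\psi\|_{H^1}\le C\|\sigma\|_2,\qquad \|\psi_t\|_{H^1}\le C\|\sigma_t\|_2,\qquad \|\psi\|_{W^{2,q}}\le C\kappa\|\nabla\sigma\|_q.
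\end{equation}
In particular $\|\psi\|_Y\le C\|\sigma\|_Z$. Since $\kappa\nabla\sigma=\psi-\Delta\psi=\psi-L\psi$, the second equation of \eqref{sys} is equivalent to
\begin{equation}\label{v}
v_t-Lv=f+\psi_t-\psi.
\end{equation}

The next lemma contains the nonlinear estimates. Given two pairs $(\sigma_i,w_i)$, we write $\delta g=g_1-g_2$ for any quantity $g$ formed from them.

\begin{lemma}\label{nonlinear}
If $\|\sigma\|_Z\le1$, then
\begin{equation}\label{f}
\|f\|_E+\kappa\|w\cdot\nabla\sigma\|_2\le C\|(\sigma,w)\|_Z\big(\|\nabla w\|_Z+\kappa\|\nabla\sigma\|_q\big).
\end{equation}
If $\|\sigma_1\|_Z\le1$, then, with $m=1+\|\nabla w_2\|_Z$ and $K$ depending also on a bound for $\|\sigma_2\|_\infty$,
\begin{equation}\label{df}
\|\delta f-\kappa\nabla\delta\sigma\|_{H^{-1}}\le C\|(\sigma_1,w_1)\|_Z\|\nabla\delta w\|_2+Km\|(\delta\sigma,\delta w)\|_2.
\end{equation}
If in addition both pairs satisfy the first equation of \eqref{sys}, then
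\begin{equation}\label{ds}
\frac d{dt}\|\delta\sigma\|_2\le Cm\|\delta\sigma\|_2+C\|\delta w\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
We have the pointwise bound
\[
|f|\le C|\sigma|\big(|\nabla^2w|+\kappa|\nabla\sigma|\big)+C\big(|\nabla\sigma|+|w|\big)|\nabla w|,
\]
so \eqref{f} follows from \eqref{p1}. Next,
\[
\delta f=Q(A_1,\delta w)+Q(\delta A,w_2)-\kappa\big(w_1\cdot\nabla\delta w+\delta w\cdot\nabla w_2\big)-\kappa\nabla\delta B,
\]
and $|\delta A|+|\delta B|\le K|\delta\sigma|$. By \eqref{p2}, the first two terms are bounded in $H^{-1}$ by $C\|\sigma_1\|_Z\|\nabla\delta w\|_2$ and $K\|\nabla w_2\|_Z\|\delta\sigma\|_2$. For the convective terms use $Z\subset L^\infty$. This proves \eqref{df}. Finally,
\[
\delta\sigma_t+\kappa w_2\cdot\nabla\delta\sigma=-\kappa\big(\dv\delta w+\delta w\cdot\nabla\sigma_1\big),
\]
and \eqref{ds} follows from Lemma \ref{transport} and \eqref{p1}.
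\end{proof}

The local theory now follows by the usual arguments.

\begin{lemma}[Local existence]\label{local}
There is $r\in(0,1)$, independent of $\br$, such that \eqref{sys} has a strong solution on $[0,r^2]$ whenever $\|\sigma_0\|_Z+\|w_0\|_Y\le r^2$.
\end{lemma}

\begin{proof}
Let $T=r^2$, with $r$ small. By weak-$*$ compactness, the ball $\{\|w\|_{X_T}\le r\}$ is complete for the norm $[w]=\|w\|_{L^\infty_TL^2}+\|\nabla w\|_{L^2_TL^2}$. Given $w$ in this ball, let $\sigma\in C([0,T];Z)$ solve the first equation of \eqref{sys} with datum $\sigma_0$. Lemma \ref{transport}, applied to $\sigma$ and $\nabla\sigma$, gives $\frac d{dt}\|\sigma\|_Z\le C\|\nabla w\|_Z(1+\|\sigma\|_Z)$. Since $\|\nabla w\|_{L^1_TZ}+\|\nabla w\|_{L^2_TL^2}\le Cr^2$, Gronwall's inequality and \eqref{f} yield
\[
\|\sigma\|_{L^\infty_TZ}+\|\sigma_t\|_{L^2_TL^2}+\|f(\sigma,w)\|_{L^2_TE}\le Cr^2.
\]
Let $\tilde w$ solve $\tilde w_t-L\tilde w=f(\sigma,w)-\kappa\nabla\sigma$ with datum $w_0$. Then $\tilde w+\psi$ solves \eqref{v}. As $T\le1$, Lemma \ref{heat} and \eqref{psi} give $\tilde w\in C([0,T];Y)$ and $\|\tilde w\|_{X_T}\le Cr^2\le r$.

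For two elements of the ball, $\|m\|_{L^2(0,T)}\le2r$, and \eqref{ds} gives $\|\delta\sigma\|_{L^\infty_TL^2}\le C[\delta w]$. The energy estimate for $\partial_t-L$ and \eqref{df} then give
\[
[\delta\tilde w]\le C\|\delta f-\kappa\nabla\delta\sigma\|_{L^2_TH^{-1}}\le Cr[\delta w].
\]
So $w\mapsto\tilde w$ is a contraction for small $r$, and its fixed point is the required solution.
\end{proof}

\begin{lemma}[Stability]\label{stab}
There is $\eta\in(0,1]$, independent of $\br$, with the following property. Let $(\sigma_2,w_2)$ be a strong solution on $[0,T]$. Let $(\sigma_1,w_1)\in C([0,T];Z\times Y)$ have time derivative in $L^2_TL^2$ and solve \eqref{sys} up to an error $\mathcal R\in L^2_TL^2$. If $\|(\sigma_1,w_1)\|_{L^\infty_TZ}\le\eta$, then $y=\|(\delta\sigma,\delta w)\|_2$ satisfies
\begin{equation}\label{y}
(y^2)'+\mu_0\|\nabla\delta w\|_2^2\le K\big(1+\|\nabla w_2\|_Z^2\big)y^2+C\|\mathcal R\|_2\,y,
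\end{equation}
where $K$ depends also on a bound for $\|\sigma_2\|_\infty$.
\end{lemma}

\begin{proof}
Test the difference of the velocity equations with $\delta w$ and use \eqref{df}. Add \eqref{ds}, which now has the extra term $\|\mathcal R\|_2$, multiplied by $\|\delta\sigma\|_2$. The result is
\[
\tfrac12(y^2)'+\mu_0\|\nabla\delta w\|_2^2\le\big(C\eta\|\nabla\delta w\|_2+Kmy\big)\big(y+\|\nabla\delta w\|_2\big)+C\|\mathcal R\|_2\,y.
\]
Choose $C\eta\le\mu_0/4$ and apply Young's inequality.
\end{proof}

\section{A priori estimates}\label{s3}

Let $(\sigma,w)$ be a strong solution of \eqref{sys} on $[0,T]$ with $\|\sigma_0\|_Z+\|w_0\|_Y\le\varepsilon$. Define
\[
N=N(T)=\|\sigma\|_{L^\infty_TZ}+\kappa\|\nabla\sigma\|_{L^2_TL^q}+\|w\|_{X_T}.
\]
The following estimate is the core of the proof.

\begin{proposition}\label{key}
There is $C_*\ge1$, independent of $\br$ and $T$, such that $N\le1$ implies
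\[
N+\|\sigma_t\|_{L^2_TL^2}\le C_*(\varepsilon+N^2).
\]
\end{proposition}

In the rest of this section we assume $N\le1$, so that $|\sigma|\le C$. We start with the energy.

\begin{lemma}\label{L1}
We have
\begin{gather}
\|(\sigma,w)\|_{L^\infty_TL^2}+\|\nabla w\|_{L^2_TL^2}\le C\varepsilon,\label{energy}\\
\|f\|_{L^2_TE}+\|\sigma_t\|_{L^2_TL^2}\le C(\varepsilon+N^2).\label{sources}
\end{gather}
\end{lemma}

\begin{proof}
Testing \eqref{mom} with $w$ and using the mass equation gives
\[
\frac d{dt}\int\Big(\frac12e^\sigma|w|^2+\frac{e^{\gamma\sigma}-1-\gamma(e^\sigma-1)}{\gamma(\gamma-1)}\Big)dx+\int e^{\alpha\sigma}Sw:\nabla w\,dx=0.
\]
The first integrand is comparable to $|w|^2+\sigma^2$, and the second integral is at least $C^{-1}\|\nabla w\|_2^2$. This proves \eqref{energy}. Then \eqref{sources} follows from \eqref{f} and $\sigma_t=-\kappa\dv w-\kappa w\cdot\nabla\sigma$.
\end{proof}

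Next we estimate the two parts of the velocity.

\begin{lemma}\label{L2}
We have
\[
\|\psi\|_{L^2_TH^1}+\|v\|_{L^\infty_TY}+\|(v_t,\nabla^2v)\|_{L^2_TE}\le C(\varepsilon+N^2).
\]
\end{lemma}

\begin{proof}
Test $w_t-Lw+(1-\Delta)\psi=f$ with $\psi$. Since $\psi_t=\kappa\nabla J\sigma_t$,
\begin{align*}
\frac d{dt}\int w\cdot\psi\,dx+\|\psi\|_{H^1}^2
&=\int\big(f\cdot\psi-Sw:\nabla\psi-\kappa\dv w\,J\sigma_t\big)dx\\
&\le\tfrac12\|\psi\|_{H^1}^2+C\big(\|f\|_2^2+\|\nabla w\|_2^2+\|\sigma_t\|_2^2\big).
\end{align*}
By \eqref{psi} and \eqref{energy}, $|\int w\cdot\psi\,dx|\le C\varepsilon^2$. Integrating in time and using Lemma \ref{L1}, we obtain the bound for $\psi$.

As $H^1\subset E$, the right side of \eqref{v} is now bounded in $L^2_TE$ by $C(\varepsilon+N^2)$. Also $\|v(0)\|_Y+\|v\|_{L^\infty_TL^2}\le C\varepsilon$. Lemma \ref{heat} gives the bounds for $v$.
\end{proof}

It remains to estimate the density gradient.

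\begin{lemma}\label{L3}
We have $\|\nabla\sigma\|_{L^\infty_TL^q}+\kappa\|\nabla\sigma\|_{L^2_TL^q}\le C(\varepsilon+N^2)$.
\end{lemma}

\begin{proof}
Let $g=\nabla\sigma$. Then $\nabla\dv w=\nabla\dv v-\Delta\psi=\nabla\dv v-\psi+\kappa g$. So the gradient of the mass equation reads
\[
g_t+\kappa w\cdot\nabla g+\kappa^2g=\kappa\Big(\psi-\nabla\dv v-\sum_jg_j\nabla w_j\Big).
\]
Lemma \ref{transport} gives
\[
\frac d{dt}\|g\|_q+\kappa^2\|g\|_q\le\kappa H,\qquad H=C\big(\|\psi\|_q+\|\nabla^2v\|_q+\|\nabla w\|_\infty\|g\|_q\big).
\]
Multiplying by $2\|g\|_q$, we get $\frac d{dt}\|g\|_q^2+\kappa^2\|g\|_q^2\le H^2$. Finally, $\|H\|_{L^2(0,T)}\le C(\varepsilon+N^2)$ by Lemma \ref{L2} and the definition of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{L1} and \ref{L3} bound all the norms of $\sigma$, as well as $\|\nabla w\|_{L^2_TL^2}$. For the other norms of $w=v-\psi$, use Lemma \ref{L2} for $v$ and \eqref{psi} for $\psi$.
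\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\noindent\emph{Proof of (i).}
By \eqref{data}, \eqref{scale} and \eqref{large},
\[
\|\sigma_0\|_Z+\|w_0\|_Y\le C\big(\br^{-1}\|\rho_0-\br\|_Z+\br^{-\frac{\gamma-1}2}\|u_0\|_{H^2}\big)\le C\varepsilon_0=:\varepsilon.
\]
Choose $\varepsilon_0$ so small that $4C_*^2\varepsilon<1$ and $2C_*\varepsilon\le r^2$. On any interval of existence, $N(T)$ is continuous and $N(0+)\le\varepsilon$. It cannot take the value $2C_*\varepsilon$, since Proposition \ref{key} would then give $N\le C_*\varepsilon+4C_*^3\varepsilon^2<2C_*\varepsilon$. Hence $N<2C_*\varepsilon\le r^2$, and Lemma \ref{local} can be applied successively at the times $0,r^2,2r^2,\dots$. We obtain a global strong solution with
\begin{equation}\label{global}
N(\infty)+\|\sigma_t\|_{L^2(0,\infty;L^2)}\le2C_*\varepsilon.
\end{equation}

After decreasing $\varepsilon_0$, we have $|\sigma|\le\log(4/3)$ and $\|(\sigma,w)\|_Z\le\eta$. The first bound gives \eqref{c1}. The second allows us to take this solution as $(\sigma_1,w_1)$ in Lemma \ref{stab}, with $\mathcal R=0$, and Gronwall's inequality gives uniqueness.

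Both $\rho-\br$ and $u$ are continuous with values in $Z$, so $\rho_t=-\rho\dv u-u\cdot\nabla\rho$ is continuous with values in $L^q$. With \eqref{global}, this gives \eqref{c2}. If $\gamma\ge2$, then $Z\subset L^\gamma$ and \eqref{c4} holds.

\medskip
\noindent\emph{Proof of (ii).}
Suppose first that \eqref{c1}--\eqref{c3} hold. By \eqref{p1}, $\nabla P=\dv\mathbb T-\rho u_t-\rho u\cdot\nabla u$ lies in $L^\infty(0,1;L^2)$, and hence so does $\nabla\rho$. Since $\nabla\rho(t)\to\nabla\rho_0$ in $L^q$ as $t\to0$, we get $\nabla\rho_0\in L^2$.

Conversely, let $\nabla\rho_0\in L^2$, so that $(\sigma_0,w_0)\in H^1\times H^2$. From now on, $K$ may depend on the solution. We use \eqref{y} with $(\sigma_2,w_2)=(\sigma,w)$ and three choices of $(\sigma_1,w_1)$.

First take the translate $(\sigma,w)(x+\xi,t)$. Then $y(0)\le K|\xi|$, so $\|\nabla\delta w\|_{L^2_TL^2}\le K_T|\xi|$. Thus $w\in L^2_TH^2$ for every $T$, and Lemma \ref{transport} gives $\sigma\in C([0,\infty);H^1)$.

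Next take the time-independent pair $(\sigma_0,w_0)$. Its error $\mathcal R$ belongs to $L^2$ by \eqref{p1}, and $y(0)=0$. Hence
\[
\|(\sigma,w)(\tau)-(\sigma_0,w_0)\|_2\le K\tau\qquad(0<\tau\le1).
\]

Finally take $(\sigma,w)(x,t+\tau)$. We have just shown that $y(0)\le K\tau$. By \eqref{global}, $\|\nabla w\|_Z^2$ is integrable on $(0,\infty)$ and
\[
\int_0^\infty y^2\,dt\le\tau^2\|(\sigma_t,w_t)\|_{L^2(0,\infty;L^2)}^2\le K\tau^2.
\]
Treating the term $Ky^2$ in \eqref{y} as a source, Gronwall's inequality gives
\[
\sup_{t\ge0}y^2+\int_0^\infty\|\nabla\delta w\|_2^2\,dt\le K\tau^2.
\]
Therefore $w_t\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1)$.

Inserting the last estimate into \eqref{df} shows that $w_{tt}\in L^2_TH^{-1}$. So $w_t\in C([0,\infty);L^2)$ by the Lions--Magenes lemma, and
\[
(1-L)w-Q(A,w)=w-w_t-\kappa w\cdot\nabla w-\kappa e^{(\gamma-1)\sigma}\nabla\sigma\in C([0,\infty);L^2).
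\]
By \eqref{p1}, $\|Q(A,g)\|_2\le C\|A\|_Z\|g\|_{H^2}$. For small $\varepsilon_0$, the operator on the left is therefore an isomorphism $H^2\to L^2$ that depends continuously on $t$. Hence $w\in C([0,\infty);H^2)$, and \eqref{c3} follows.

\medskip
\noindent\emph{Proof of (iii).}
Let $V=L^2\cap L^\gamma$. Then $\sigma_0\in V$, and \eqref{c4} is equivalent to $\sigma\in C([0,\infty);V)$. By (ii) and \eqref{p1}, $f$ and $w\cdot\nabla\sigma$ are continuous with values in $L^1\cap L^2\subset V$. Set $d=J\dv w$ and $\zeta=\sigma-\kappa d$. Using $\dv w=d-\Delta d$, we obtain from \eqref{sys}
\begin{equation}\label{dz}
d_t-\Delta d=h:=J\dv f-\kappa\Delta J\sigma,\qquad
\zeta_t-\zeta=-\sigma-\kappa(h+w\cdot\nabla\sigma).
\end{equation}
The operators $J\dv$ and $\Delta J=J-1$ are bounded on $L^2$ and on $V$. Since $\sigma=\zeta+\kappa d$, \eqref{dz} is a linear system for $(d,\zeta)$ with a source in $C([0,\infty);V)$. Its generator is a bounded perturbation of $\operatorname{diag}(\Delta,0)$, so it is well posed in both spaces. Hence $d(0)\in V$ implies $\sigma\in C([0,\infty);V)$.

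Conversely, if $\sigma\in C([0,\infty);V)$, then both right sides in \eqref{dz} are continuous in $V$. Duhamel's formula shows that $d(1)-e^{\Delta}d(0)$ and $\zeta(1)-e\,\zeta(0)$ lie in $V$. The second fact gives $d(1)-e\,d(0)\in V$, so $(e-e^\Delta)d(0)\in V$. The heat operator $e^\Delta$ has norm at most one on $L^2$ and on $V$, so a Neumann series gives $d(0)\in V$. As $d(0)=c^{-1}J\dv u_0$, the proof is complete. \qed

\section{Proof of Proposition \ref{counter}}\label{s5}

In case (a), $\rho_0-\br\in L^1\cap L^\infty$ and
\[
\nabla\rho_0=4x\langle x\rangle^{-2}\cos(\langle x\rangle^4)+O(\langle x\rangle^{-5})\in L^q\setminus L^2.
\]
So Theorem \ref{main}(ii) applies. In case (b), $u_0\in H^2$ because $3/\gamma>3/2$, while $J\dv u_0=\partial_1(\langle x\rangle^{-3/\gamma}\sin x_1)\notin L^\gamma$. So Theorem \ref{main}(iii) applies.

In case (c), $\rho_0-\br\in L^\gamma$ and $\nabla\rho_0\in L^2\cap L^q$. Suppose that a solution satisfies \eqref{c1}--\eqref{c4}. We use the convexity of the pressure, in the manner of Sideris \cite{Sideris}. Fix $\br$, let $R\to\infty$, and put
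\[
\phi=\frac{x}{(R^2+|x|^2)^{3/2}},\qquad \chi=\dv\phi=\frac{3R^2}{(R^2+|x|^2)^{5/2}}>0.
\]
By scaling, with $1/q+1/q'=1$,
\[
\|\phi\|_2=CR^{-1/2},\quad\|\nabla\phi\|_\infty=CR^{-3},\quad\|\nabla\phi\|_{q'}=CR^{-3/q},\quad\|\nabla\chi\|_2=CR^{-5/2}.
\]
Also $\int(\rho_0-\br)\chi\,dx\ge c_0/R$ for some $c_0>0$. A cut-off shows that $\phi$ and $\chi$ are admissible test functions.

Since $u_0=0$ and $u_t\in L^2(0,\infty;L^2)$, we have $\sup_{t\le R}\|u(t)\|_2=o(R^{1/2})$. The mass equation then gives $\int(\rho-\rho_0)\chi\,dx=o(1/R)$ uniformly for $t\le R$. By convexity,
\[
\int_0^R\!\!\int\big(P(\rho)-P(\br)\big)\chi\,dx\,dt\ge P'(\br)\int_0^R\!\!\int(\rho-\br)\chi\,dx\,dt\ge c_0P'(\br)-o(1).
\]
By the momentum equation, the left side equals
\[
\int(\rho u)(x,R)\cdot\phi\,dx+\int_0^R\!\!\int(\mathbb T-\rho u\otimes u):\nabla\phi\,dx\,dt=o(1)+O(R^{\frac12-\frac3q})+o(R^{-1}).
\]
This tends to zero because $q<6$, a contradiction. \qed

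\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, Invent. Math. 141 (2000), 579--614.

\bibitem{D26} R. Danchin, High viscosity limit for the multi-dimensional compressible Navier--Stokes equations, arXiv:2603.15209.

\bibitem{DFP} R. Danchin, F. Fanelli and M. Paicu, A well-posedness result for viscous compressible fluids with only bounded density, Anal. PDE 13 (2020); arXiv:1804.09503.

\bibitem{DMT} R. Danchin, P. B. Mucha and P. Tolksdorf, Lorentz spaces in action on pressureless systems arising from models of collective behavior, J. Evol. Equ. 21 (2021); arXiv:2005.05603.

\bibitem{GSY} Z. Guo, Z. Song and M. Yang, Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space, arXiv:2509.17005.

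\bibitem{Haspot} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011), 427--460.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{HLZ} X. Huang, J. Li and R. Zhang, Global large strong solutions to the compressible Navier--Stokes equations with density-dependent viscosities, case I: isentropic flows, arXiv:2408.04305.

\bibitem{LLS} Y. Li, P. Lu and Z. Shang, Global strong solutions to the Cauchy problem of three-dimensional isentropic magnetohydrodynamics equations with large initial data, arXiv:2408.04995.

\bibitem{LLSY} Y. Li, P. Lu, Z. Shang and S. Yu, Global existence and asymptotic behavior of large strong solutions to the 3D full compressible Navier--Stokes equations with density-dependent viscosities, arXiv:2408.05138.

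\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{Mucha} P. B. Mucha, The Cauchy problem for the compressible Navier--Stokes equations in the $L_p$-framework, Nonlinear Anal. 52 (2003), 1379--1392.

\bibitem{Sideris} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{Yu} H. Yu, Global existence of strong solutions to the 3D isentropic compressible Navier--Stokes equations with density-dependent viscosities, Math. Methods Appl. Sci. 46 (2023).

\end{thebibliography}

\end{document}
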